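\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{One-based expansions of Hrushovski's strongly minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\abar{\bar{a}}
\def\bbar{\bar{b}}
\def\xbar{\bar{x}}
\def\ybar{\bar{y}}
\def\phi{\varphi}
\def\K{{\cal K}}
\def\C{{\mathfrak C}}
\def\tp{{\rm tp}}
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\cl{{\rm cl}}
\def\eq{{\rm eq}}
\def\RM{{\rm RM}}
\def\Th{{\rm Th}}
\def\ind{\mathrel{\ooalign{\hfil$\mid$\hfil\cr\lower.9ex\hbox{$\smile$}\cr}}}
\def\bp{\par{\bf Proof.}\quad}
\def\ep{\hfill$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We prove that each of Hrushovski's ab initio strongly minimal sets is a reduct of a
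stable, one-based, totally trivial structure. This settles the collapsed case of a problem whose
uncollapsed case was solved by Evans. The proof also applies to Hrushovski's stable
$\aleph_0$-categorical pseudoplane and to the Shelah--Spencer graphs.
\end{abstract}

\section{Introduction}

Hrushovski \cite{H} refuted Zilber's trichotomy conjecture with a family of strongly minimal
sets $M_\mu$ that are not one-based and interpret no infinite group. They are obtained by
`collapsing' an $\omega$-stable structure of infinite rank.
In \cite{E1}, Evans answered a question from \cite{G} by finding a trivial, one-based stable theory with
a non-trivial reduct, and in \cite{E2} he showed that Hrushovski's uncollapsed structure is itself a reduct
of a trivial, one-based stable structure. Whether the collapsed structures have one-based expansions
has remained open; see Section~6 of the recent paper \cite{CS} of Chernikov and Starchenko.
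As is noted there, such an expansion could not have finite rank.
Chernikov and Starchenko prove that two combinatorial consequences of one-basedness, the strong
Erd\H{o}s--Hajnal property and linear Zarankiewicz bounds, do hold in the collapsed structures.

Here we give a positive answer. For every $\mu$, the structure $M_\mu$ has an expansion, in a countable language,
whose theory is stable, one-based and totally trivial (Corollary~\ref{main}).
This is a case of Theorem~\ref{general}, which concerns generic structures for predimensions with arbitrary
positive real coefficients and describes forking in the expansion completely.

Evans uses the marriage theorem to assign each edge of the structure to one of its vertices, and he studies the sets that are
closed under the resulting orientation. We keep his idea of replacing self-sufficient closure by a
closure that is computed one element at a time. However, orientations are too coarse for the collapsed structures:
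by Example~\ref{odd}, there are $\mu$ for which no stable expansion of $M_\mu$ defines one.
The difficulty is that an extension of predimension zero is now algebraic, so the new structure
placed on it has to respect the symmetries of its base. We therefore divide each edge among its vertices in real
proportions, subject to a multiplicative identity around every cycle. The identity determines
the proportions on extensions of predimension zero, and it is preserved under limits and free amalgams.
Both the identity and the maximum entropy argument that produces it are classical in the theory of
contingency tables and matrix scaling, see \cite{B,SK}. Only countably many real numbers arise
from extensions of predimension zero, and we obtain a first-order structure by comparing the proportions with thresholds that
avoid those numbers.

\section{Weightings of a relational structure}

Fix a finite relational language $L$. For each $R\in L$, fix a real number $\alpha_R>0$ and a group $G_R$ of
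permutations of the coordinates of $R$. All $L$-structures are assumed to interpret $R$ by a $G_R$-invariant
relation. (In \cite{H} the group is trivial, while for graphs it is the full symmetric group.)
We allow the empty structure and identify subsets with induced substructures.

An {\em edge\/} $e$ of a structure $N$ consists of a symbol $R$ and a $G_R$-orbit of tuples satisfying $R$.
We put $\alpha_e=\alpha_R$. The {\em vertices\/} of $e$ are the entries of these tuples, and the notations
$x\in e$ and $e\subseteq A$ refer to the set of vertices. For $A\subseteq N$ and finite $X\subseteq N$, let
$E(X/A)$ be the set of edges contained in $A\cup X$ but not in $A$, and let
$$\delta(X/A)=|X\setminus A|-\sum_{e\in E(X/A)}\alpha_e,\qquad \delta(X)=\delta(X/\emptyset).$$
The value $-\infty$ is permitted. Clearly $\delta(X\cup Y/A)=\delta(Y/A)+\delta(X/A\cup Y)$, and
$\delta(X/A')\le\delta(X/A)$ whenever $A\subseteq A'$ and $X\cap A'\subseteq A$.

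Write $A\le_m N$ if $\delta(X/A)\ge 0$ for all $X\subseteq N$ of size at most $m$. The set $A$ is
{\em self-sufficient}, written $A\le N$, if this holds for every $m$. For sets of a given finite size,
$A\le_m N$ is a first-order condition. It follows from the two properties of $\delta$ just mentioned
that $A\le_m C\le N$ implies $A\le_m N$, and that $A\le N$ implies $A\cap C\le C$ for every $C\subseteq N$.
A non-empty finite set $X\subseteq N\setminus A$ is {\em tight over $A$\/} if $\delta(X/A)=0$. We say that $N$ is
{\em positive over $A$\/} if $\delta(X/A)>0$ for every non-empty finite $X\subseteq N\setminus A$.

An {\em incidence\/} is a pair $(x,e)$ with $x\in e$. A {\em cycle\/} is a sequence
$(x_i,e_i:i<n)$ of $n\ge2$ distinct vertices and $n$ distinct edges such that $x_i,x_{i+1}\in e_i$ for all $i<n$,
where $x_n=x_0$.

\begin{Definition}\label{weighting}
{\em A {\em weighting\/} of $N$ is a function $w$ from the incidences of $N$ to $[0,1]$ such that
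\begin{itemize}
\item[(W1)] $\sum_{x\in e}w(x,e)=\alpha_e$ for every edge $e$;
\item[(W2)] $\sum_{e\ni x}w(x,e)\le 1$ for every $x\in N$; and
\item[(W3)] $\prod_{i<n}w(x_i,e_i)=\prod_{i<n}w(x_{i+1},e_i)$ for every cycle.
\end{itemize}
A set $A\subseteq N$ is {\em closed\/} if $e\subseteq A$ whenever $w(a,e)>0$ for some $a\in A$.
The smallest closed set containing $A$ is denoted by $\cl(A)$.}
\end{Definition}

A weighting restricts to a weighting of any substructure. Arbitrary unions and intersections of closed sets are closed,
so $\cl(A)=\bigcup_{a\in A}\cl(a)$. By (W2), each $\cl(a)$ is countable.

\begin{Lemma}\label{basic}
Let $w$ be a weighting of $N$, and let $A,B\subseteq N$ be closed.
\begin{enumerate}
\item Every edge contained in $A\cup B$ is contained in $A$ or in $B$;
\item $A\le N$;
\item If $X$ is tight over $A$, then $A\cup X$ is closed, and for each $x\in X$ the numbers
$w(x,e)$ with $x\in e\in E(X/A)$ add up to $1$.
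\end{enumerate}
\end{Lemma}

\bp By (W1), every edge has a vertex at which its weight is positive. This gives (1).
Let $X\subseteq N\setminus A$ be finite. As $A$ is closed, an edge in $E(X/A)$ has weight zero at each of its vertices in $A$. Hence
$$\sum_{e\in E(X/A)}\alpha_e=\sum_{x\in X}\ \sum_{e\in E(X/A),\ e\ni x}w(x,e)\le|X|,$$
which is (2). If equality holds, then every inner sum is $1$. By (W2), no element of $X$ then has positive
weight on an edge outside $E(X/A)$, and (3) follows.
\ep

The next Lemma shows that (W3) imposes no interaction between a closed set and its complement.

\begin{Lemma}\label{glue}
Let $A\subseteq N$, and let $w$ be any real-valued function on the incidences of $N$ such that $w(a,e)=0$ whenever
$a\in A$ and $e\not\subseteq A$. If a cycle has some $x_i\in A$ and some $e_j\not\subseteq A$, then
both products in {\rm (W3)} are zero.
\end{Lemma}

\bp Rotate the cycle so that $x_0=x_n\in A$. Let $j$ and $k$ be the least and the greatest indices of edges not contained in $A$.
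Then $x_j$ and $x_{k+1}$ lie in $A$, so $w(x_j,e_j)=w(x_{k+1},e_k)=0$.
\ep

\begin{Lemma}\label{exist}
If $B$ is finite and $A\le B$, then every weighting of $A$ extends to a weighting of $B$ in which $A$ is closed.
\end{Lemma}

\bp Let $X=B\setminus A$. Let $P$ be the compact set of non-negative functions $u$ on the incidences $(x,e)$ with $x\in X$
that satisfy
$$\sum_{x\in X,\ x\in e}u(x,e)=\alpha_e\quad(e\in E(X/A)),\qquad\sum_{e\ni x}u(x,e)\le1\quad(x\in X).$$
If $F\subseteq E(X/A)$ and $Y$ is the set of elements of $X$ lying on edges from $F$, then $F\subseteq E(Y/A)$,
so $\sum_{e\in F}\alpha_e\le|Y|$. Consider the network with an arc of capacity $\alpha_e$ from the source to each $e\in E(X/A)$,
an arc of infinite capacity from $e$ to each of its vertices in $X$, and an arc of capacity $1$ from each $x\in X$ to the sink.
The preceding inequality says that every cut has capacity at least $\sum_{e\in E(X/A)}\alpha_e$.
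So $P\ne\emptyset$ by the max-flow min-cut theorem.

Choose $u\in P$ minimizing the continuous function $h(u)=\sum u(x,e)\log u(x,e)$, where $0\log0=0$.
We claim that $u$ satisfies (W3) on each cycle all of whose $x_i$ lie in $X$. If not, then after reversing the cycle if necessary,
$\prod u(x_i,e_i)>\prod u(x_{i+1},e_i)$. In particular, every $u(x_i,e_i)$ is positive. Form $u_t$ by subtracting $t$ from each
$u(x_i,e_i)$ and adding $t$ to each $u(x_{i+1},e_i)$. For all sufficiently small $t>0$ we have $u_t\in P$ and
$$\frac{d}{dt}h(u_t)=\log\frac{\prod_{i<n}(u(x_{i+1},e_i)+t)}{\prod_{i<n}(u(x_i,e_i)-t)}<0.$$
This contradicts the choice of $u$.

Now use the given weighting on the edges contained in $A$, use $u$ at the vertices in $X$, and give all other incidences weight zero.
Clearly (W1) and (W2) hold and $A$ is closed. The cycles with all edges in $A$ and the cycles with no $x_i$ in $A$ satisfy (W3), and
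Lemma~\ref{glue} deals with the others.
\ep

For a tight extension, there is only one way of doing this.

\begin{Lemma}\label{unique}
Suppose $X$ is tight over $A$, and $w,w'$ are weightings of $A\cup X$ in both of which $A$ is closed. Then
$w(x,e)=w'(x,e)$ whenever $x\in e\in E(X/A)$.
\end{Lemma}

\bp Both sides are zero if $x\in A$. Form a finite directed graph on $X\cup E(X/A)$ by drawing an arc from $x$ to $e$ when
$w(x,e)>w'(x,e)$, and from $e$ to $x$ when $w(x,e)<w'(x,e)$. By (W1) and Lemma~\ref{basic}(3), the values of $w-w'$
add up to zero at every node. So every node with an incoming arc has an outgoing arc. If there is any arc at all, there is thus
a directed cycle $x_0\to e_0\to x_1\to\cdots\to x_0$. As all weights are non-negative,
$$\prod_{i<n} w(x_i,e_i)>\prod_{i<n} w'(x_i,e_i)=\prod_{i<n} w'(x_{i+1},e_i)>\prod_{i<n} w(x_{i+1},e_i),$$
contradicting (W3) for $w$.
\ep

Call a real number {\em critical\/} if it occurs as a value $w(x,e)$ with $e\in E(X/A)$ in the situation of Lemma~\ref{unique}.
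Since $E(X/A)$ is finite, each critical number occurs with $A$ finite. There are countably many isomorphism types of finite
pairs $(A,A\cup X)$, and by the Lemma each contributes finitely many values. So there are only countably many critical numbers.
{\bf Fix a countable, dense set $\Theta\subseteq(0,1)$ that contains no critical number.}

\begin{Definition}\label{labels}
{\em A {\em label\/} is an initial segment $\lambda$ of $\Theta$. Its {\em value\/} is $\sup\lambda$, where $\sup\emptyset=0$.
A {\em labelled structure\/} is an $L$-structure with a label $\lambda(x,e)$ on each incidence, such that the values
$w(x,e)$ of the labels form a weighting.

We view labelled structures as structures in the countable language $L^+$ obtained from $L$ by adding a symbol
$R_{i,\theta}$ for each $R\in L$, each coordinate $i$ of $R$, and each $\theta\in\Theta$. Here $R_{i,\theta}(\abar)$ holds if and
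only if $R(\abar)$ holds and $\theta\in\lambda(a_i,e)$, where $e$ is the corresponding edge.}
\end{Definition}

Each number in $[0,1]\setminus\Theta$ is the value of exactly one label. Each $\theta\in\Theta$ is the value of two, and
we place no restriction on which of them is used. An $L^+$-embedding of labelled structures is just an $L$-embedding that preserves labels.

For $\theta\in\Theta$, let $S_\theta(x)$ be the set of all vertices of edges $e\ni x$ with $\theta\in\lambda(x,e)$.
There are at most $1/\theta$ such edges, so $S_\theta(x)$ is finite. The relation $y\in S_\theta(x)$ is
$L^+$-definable, and a set $A$ is closed if and only if $S_\theta(a)\subseteq A$ for all $a\in A$ and $\theta\in\Theta$.
In particular, $\cl(A)\subseteq\acl(A)$ in every labelled structure.

\begin{Proposition}\label{labelled}
\begin{enumerate}
\item The class of labelled structures is axiomatized by universal $L^+$-sentences.
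\item Let $B$ and $N$ be labelled structures, let $A\subseteq B$ be closed, and let $X\subseteq B$ be tight over $A$.
Suppose $f:A\cup X\to N$ is an $L$-embedding whose restriction to $A$ is an $L^+$-embedding with closed image.
Then $f$ is an $L^+$-embedding with closed image.
\end{enumerate}
\end{Proposition}

\bp (1) Universal sentences express that the $R_{i,\theta}$ arise from some assignment of labels to incidences.
As $\Theta$ is dense, the value of a label $\lambda$ is determined to within any given $\varepsilon>0$ by
$\lambda\cap\Theta_0$ for a suitable finite $\Theta_0\subseteq\Theta$. A failure of (W1), (W2) or (W3) is witnessed by finitely many
incidences, and it persists under small changes in their values. So each failure is witnessed by a quantifier-free
$L^+$-formula that is satisfied in no labelled structure. Take as axioms the universal closures of the negations of these formulas.

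(2) The set $f(X)$ is tight over the closed set $f(A)$, so the image of $f$ is closed by Lemma~\ref{basic}(3).
Apply Lemma~\ref{unique} to the weighting of $A\cup X$ inherited from $B$ and the one pulled back from $N$.
It shows that $f$ preserves the weights on all edges in $E(X/A)$. These weights are critical, hence not in $\Theta$, so they
determine the labels.
\ep

\section{Expanding a generic structure}

By an {\em amalgamation class\/} we mean a class $\K$ of finite $L$-structures that is closed under isomorphism and substructure,
has arbitrarily large members, has $\delta(A)\ge0$ for all $A\in\K$, and has the following property: if $A\le B\in\K$ and $A\le C\in\K$,
then there are $D\in\K$ with $C\le D$ and an embedding $f:B\to D$ over $A$ with $f(B)\le D$.
Such a class has a {\em generic structure\/} $M$, unique up to isomorphism (see \cite{BS} or \cite{W}). It is the union of a countable chain of
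self-sufficient substructures from $\K$, and whenever $A\le M$ and $A\le B\in\K$ there is an embedding $f:B\to M$ over $A$ with $f(B)\le M$.
Every isomorphism between finite self-sufficient subsets of $M$ extends to an automorphism.

The {\em free amalgam\/} $C\otimes_AB$ is the disjoint union of $C$ and $B$ over $A$, with no edges other than those of $C$ and those of $B$.
If $A\le B$, then $C\le C\otimes_AB$. The following definition lists what we need to know about $\K$.
We will verify it for Hrushovski's classes in Section~4.

\begin{Definition}\label{uniform}
{\em An amalgamation class $\K$ with generic structure $M$ is {\em uniform\/} if one can assign a number $m(A,B)\in\omega$ to each
isomorphism type of pairs $A\le B$ from $\K$ so that:
\begin{itemize}
\item[(U1)] Every embedding $f:A\to M$ with $f(A)\le_{m(A,B)}M$ extends to an embedding of $B$ into $M$;
\item[(U2)] If $B$ is positive over $A$ and $A\le_{m(A,B)}C\in\K$, then $C\otimes_AB\in\K$; and
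\item[(U3)] Either $m$ is identically zero, or in every model of $\Th(M)$ each finite set is contained in a finite self-sufficient set.
\end{itemize}}
\end{Definition}

{\bf For the rest of this section, fix a uniform class $\K$, a function $m$ as above, and the generic structure $M$.}
Each instance of (U1) is a first-order sentence, so (U1) holds in every model of $\Th(M)$. Likewise, all finite substructures of
such a model are in $\K$.

\begin{Lemma}\label{build}
The structure $M$ can be labelled so that the following holds.
Suppose that $B$ is a finite labelled structure whose $L$-reduct is in $\K$, that $A$ is closed in $B$, that $B$ is positive over $A$,
and that $\Theta_0\subseteq\Theta$ is finite. Then every $L$-embedding $f:A\to M$ with $f(A)\le_{m(A,B)}M$ extends to an $L$-embedding
$g:B\to M$ such that
\begin{itemize}
\item[\rm(a)] $\lambda(g(x),g(e))\cap\Theta_0=\lambda(x,e)\cap\Theta_0$ for every incidence $(x,e)$ of $B$ with $e\not\subseteq A$; and
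\item[\rm(b)] $S_\theta(g(x))=g(S_\theta(x))$ for all $x\in B\setminus A$ and $\theta\in\Theta_0$.
\end{itemize}
\end{Lemma}

\bp For each triple $(A,B,\Theta_0)$, the requirement is an $L^+$-sentence. As $L^+$ is countable, it is enough to treat a fixed countable
list of triples. We construct finite labelled structures $\emptyset=M_0\subseteq M_1\subseteq\cdots$, with $L$-reducts in $\K$,
each closed in the next. At every step we carry out a task of one of two kinds.

A task of the first kind is given by $L$-structures $A\le M_n$ and $A\le B\in\K$. By amalgamation, choose $M_{n+1}\in\K$ with
$M_n\le M_{n+1}$ that contains a self-sufficient copy of $B$ over $A$. Extend the weighting of $M_n$ by Lemma~\ref{exist}, and give each new
incidence a label with the appropriate value.

A task of the second kind is given by a triple $(A,B,\Theta_0)$ from the list and an $L$-embedding $f:A\to M_n$ with
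$f(A)\le_{m(A,B)}M_n$. Let $M_{n+1}$ be the free amalgam of $M_n$ and $B$ along $f$. It is in $\K$ by (U2). Keep the labels on the edges of $M_n$.
The new edges are the copies of the edges of $B$ not contained in $A$, and we label them as in $B$. Since $A$ is closed in $B$, the new edges have weight
zero at all vertices in $M_n$. Thus (W1) and (W2) hold and $M_n$ is closed. A cycle with no $x_i$ in $M_n$ uses only new edges, so it is a copy of a
cycle of $B$ with the same weights. Together with Lemma~\ref{glue}, this gives (W3).

Since $M_n\le M_{n+1}$, a task that is available at one step remains available at all later steps. Only countably many tasks arise, up to isomorphism,
so we can arrange to carry out all of them. The union of the chain is a labelled structure by Proposition~\ref{labelled}(1).
Each $M_n$ is closed in it, hence self-sufficient. By the tasks of the first kind, its $L$-reduct is generic, and we identify it with $M$.

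Given a triple from the list and an $f$ as in the statement, the corresponding task was carried out at some step $n$. The natural embedding
$g:B\to M_{n+1}$ satisfies (a). It satisfies (b) in $M_{n+1}$ because the amalgam is free, and hence in $M$ because $M_{n+1}$ is closed.
\ep

Fix such a labelling, and let $T^+$ be the complete $L^+$-theory of the resulting expansion of $M$. Every model of $T^+$ is a labelled structure
that has the property stated in Lemma~\ref{build}. That property concerns positive extensions only. The tight extensions will be supplied by
the $L$-theory, and Proposition~\ref{labelled}(2) ensures that they come with the right labels.

\begin{Proposition}\label{rich}
Let $N\models T^+$ be $\aleph_1$-saturated. Let $B$ be a countable labelled structure all of whose finite $L$-substructures are in $\K$, and
let $A$ be closed in $B$. Then every $L^+$-embedding $f:A\to N$ with closed image extends to an $L^+$-embedding of $B$ into $N$ with closed image.
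\end{Proposition}

\bp Unions of closed sets are closed. So, by Zorn's Lemma, we may assume that $f$ cannot be extended to a larger closed subset of $B$ as an
$L^+$-embedding with closed image. Identify $A$ with $f(A)$.

Call a finite set $A_0\subseteq A$ {\em good\/} if $m$ is identically zero or $A_0\le N$. In either case
$A_0\le_{m(A_0,B_0)}N$ whenever $A_0\le B_0\in\K$. Every finite subset of $A$ is contained in a good set. Indeed, if $m$ is not identically zero, then by (U3) it is
contained in a finite $F\le N$, and $F\cap A\le A\le N$.

We first show that $B$ is positive over $A$. If not, then as $A\le B$, some $X\subseteq B$ is tight over $A$. For each good $A_0$ we have
$A_0\le A_0\cup X\in\K$, so by (U1) there is an $L$-embedding of $A_0\cup X$ into $N$ over $A_0$. By saturation, there is an $L$-embedding of
$A\cup X$ into $N$ over $A$. By Proposition~\ref{labelled}(2) it is an $L^+$-embedding with closed image, and by Lemma~\ref{basic}(3) its domain is closed in $B$.
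This contradicts the maximality of $f$.

Now take a variable $v_b$ for each $b\in B\setminus A$, and put $v_a=a$ for $a\in A$. Let $p$ consist of the quantifier-free $L^+$-type of
$B\setminus A$ over $A$, together with the formulas
$$S_\theta(v_b)=\{v_c:c\in S_\theta(b)\}\qquad(b\in B\setminus A,\ \theta\in\Theta).$$
A realization of $p$ in $N$ is an $L^+$-embedding of $B$ over $A$ with closed image. By saturation, it suffices to realize each finite $p_0\subseteq p$.

Choose a finite $\Theta_0\subseteq\Theta$, a finite $X\subseteq B\setminus A$, and a good $A_0$ so that all thresholds occurring in $p_0$ are in $\Theta_0$, and
all $c$ for which $v_c$ occurs in $p_0$ are in $B_0=A_0\cup X$. Then $A_0$ is closed in $B_0$. Also, $B_0$ is positive over $A_0$, since
$\delta(Y/A_0)\ge\delta(Y/A)>0$ for non-empty $Y\subseteq X$. So the inclusion of $A_0$ into $N$ extends to an $L$-embedding $g:B_0\to N$ satisfying (a) and (b) of
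Lemma~\ref{build}. For $\theta\in\Theta_0$, the map $g$ preserves $R_{i,\theta}$ and its negation. On tuples from $A_0$ this is because $f$ is an $L^+$-embedding, and on
all other tuples it follows from (a). Finally, if the displayed formula for $b$ and $\theta$ belongs to $p_0$, then $S_\theta(b)\subseteq B_0$, so $S_\theta(b)$
is the same whether computed in $B$ or in $B_0$. By (b), $g$ satisfies that formula as well.
\ep

Let $\C$ be a monster model of $T^+$. Until the end of this section, types, algebraic closure and independence refer to $T^+$.
All sets are small, and they consist of real elements unless we say otherwise.

\begin{Corollary}\label{qe}
Every $L^+$-isomorphism between closed subsets of $\C$ is elementary.
\end{Corollary}

\bp If $A$ is countable and closed, then so is $A\cup\cl(b)$ for every $b\in\C$. Hence, by Proposition~\ref{rich}, the isomorphisms between countable closed
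sets form a back-and-forth system, and they are elementary. The general case follows by restricting to the closures of finite tuples.
\ep

A stable theory is {\em one-based\/} if any two sets $U,V\subseteq\C^{\eq}$ are independent over $\acl^{\eq}(U)\cap\acl^{\eq}(V)$, see \cite{P}.
Following \cite{G}, it is {\em totally trivial\/} if $X\ind_DY$ and $X\ind_DZ$ together imply $X\ind_DY\cup Z$.
In particular, a totally trivial theory is trivial, that is, pairwise independent sets are independent.

\begin{Theorem}\label{general}
The generic structure of a uniform amalgamation class has an expansion, in a countable language, whose theory $T^+$ is stable, one-based and totally trivial.
Moreover, for all sets $X,Y,D$ in a model of $T^+$,
$$X\ind_DY\quad\hbox{if and only if}\quad\cl(X)\cap\cl(Y)\subseteq\acl(D).$$
\end{Theorem}

\bp Everything rests on the following observation.
\begin{itemize}
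\item[$(*)$] Suppose $A,A',B$ are closed, $A\cap B=A'\cap B=C$, and $h:A\to A'$ is an $L^+$-isomorphism fixing $C$ pointwise.
Then $h\cup{\rm id}_B$ is elementary.
\end{itemize}
Indeed, $h\cup{\rm id}_B$ is a bijection between the closed sets $A\cup B$ and $A'\cup B$. It is an $L^+$-isomorphism by Lemma~\ref{basic}(1), so
Corollary~\ref{qe} applies.

Let $N\preceq\C$. As $N$ is algebraically closed, it is closed. By $(*)$, $\tp(a/N)$ is determined by the countable set $C=\cl(a)\cap N$ and the isomorphism type
over $C$ of the countable structure $(\cl(a),a)$. So there are at most $|N|^{\aleph_0}$ one-types over $N$, and $T^+$ is stable.

If $X\ind_DY$, then $\cl(X)\cap\cl(Y)\subseteq\acl(X)\cap\acl(Y)\subseteq\acl(D)$. Conversely, suppose that $\cl(X)\cap\cl(Y)$ is contained in $C=\acl(D)$.
The sets $A=\cl(X)\cup C$ and $B=\cl(Y)\cup C$ are closed, and $A\cap B=C$. Choose a conjugate $A'$ of $A$ over $C$ with $A'\ind_CB$.
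Then $A'$ is closed, and $A'\cap B=C$ because $C$ is algebraically closed. By $(*)$, $A$ and $A'$ have the same type over $B$. Hence $A\ind_CB$, and so $X\ind_DY$.

Total triviality is now immediate from $\cl(Y\cup Z)=\cl(Y)\cup\cl(Z)$. For one-basedness, let $U,V\subseteq\C^{\eq}$. Choose a real set $X$ with
$U\subseteq\dcl^{\eq}(X)$ and $X\ind_UV$, and then a real set $Y$ with $V\subseteq\dcl^{\eq}(Y)$ and $Y\ind_VX$. Put $C=\cl(X)\cap\cl(Y)$.
From $Y\ind_VX$ we get $C\subseteq\acl^{\eq}(V)$, and then from $X\ind_UV$ we get $C\subseteq\acl^{\eq}(U)$. By the previous paragraph $X\ind_CY$, so $U\ind_CV$.
It follows that $U$ and $V$ are independent over $\acl^{\eq}(U)\cap\acl^{\eq}(V)$.
\ep

\section{Hrushovski's structures}

It remains to check that the familiar classes are uniform. If $M$ is a generic structure and $A\subseteq M$ is finite, let $d(A)$ be the least value of
$\delta(A')$ for finite $A\subseteq A'\subseteq M$. Thus $d(A)\le\delta(A)$, with equality exactly when $A\le M$. We say that {\em Morley rank is definable\/} if
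for every formula $\phi(\xbar,\ybar)$ and every $k\in\omega$, the set of $\abar$ with $\RM(\phi(\abar,\ybar))\ge k$ is $\emptyset$-definable.
This is true in every strongly minimal theory.

\begin{Proposition}\label{criteria}
Let $\K$ be an amalgamation class with generic structure $M$. Each of the following conditions implies that $\K$ is uniform:
\begin{enumerate}
\item $M$ is saturated, Morley rank is definable in $\Th(M)$, and there is $c>0$ such that $\RM(\bbar/A)=c\,(d(A\bbar)-d(A))$ for all finite $A$ and $\bbar$ from $M$;
\item $C\otimes_AB\in\K$ whenever $A\le B\in\K$ and $A\le C\in\K$, and $\delta(A)\to\infty$ as $|A|\to\infty$ in $\K$;
\item $C\otimes_AB\in\K$ whenever $A\le B\in\K$ and $A\subseteq C\in\K$.
\end{enumerate}
\end{Proposition}

\bp (1) Let $A\le B\in\K$. We may assume that $A\ne B$ and $B\le M$. Let $\abar$ enumerate $A$, let $\bbar$ enumerate $B\setminus A$, and let $\phi(\xbar,\ybar)$ describe the
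quantifier-free type of $\abar\bbar$. Put $k=\RM(\bbar/A)=c\,\delta(B/A)$, and let $\psi(\xbar)$ express that $\phi(\xbar,\ybar)$ has Morley rank at least $k$ as a formula in $\ybar$.
Every self-sufficient copy of $\abar$ in $M$ is conjugate to $\abar$, so it satisfies $\psi$. By saturation, there is $m=m(A,B)$ such that
every copy $\abar'$ of $\abar$ with $\abar'\le_mM$ satisfies $\psi$. In particular $\phi(\abar',\ybar)$ is consistent, which is (U1).

For (U2), suppose that $B$ is positive over $A$, and let $A'\le_mC\in\K$, where $A'$ is a copy of $A$ enumerated by $\abar'$. We may assume that $C\le M$.
Then $A'\le_mM$, so $\psi(\abar')$ holds. By saturation, choose $\bbar'$ from $M$ satisfying $\phi(\abar',\ybar)$ with $\RM(\bbar'/C)\ge k$. Let $X$ be the set of
entries of $\bbar'$, and let $Y=X\cap C$. Since $d(C)=\delta(C)$,
\begin{align*}
\delta(X/A')=k/c&\le d(C\cup X)-d(C)\le\delta(X/C)\\
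&\le\delta(X/A'\cup Y)=\delta(X/A')-\delta(Y/A').
\end{align*}
By positivity, $Y=\emptyset$. So equality holds throughout, and $E(X/C)=E(X/A')$. That is, the substructure $C\cup X$ of $M$ is the required free amalgam.

For (U3), let $F$ be a finite subset of a model $N$ of $\Th(M)$, and choose a countable $N_0\preceq N$ containing $F$. By saturation we may also regard $N_0$ as an
elementary substructure of $M$. Choose a finite $F'\le M$ containing $F$. Then $F'\cap N_0$ is self-sufficient in $N_0$, hence in $N$.

(2) Given $A$, choose $m$ so that $\delta(A')>|A|$ for all $A'\in\K$ with more than $m$ elements, and put $m(A,B)=m$. Let $N\supseteq A$ have all of its finite substructures in $\K$.
Every finite $A'$ with $A\subseteq A'\subseteq N$ and $\delta(A')\le\delta(A)$ has at most $m$ elements. Hence $A\le_mN$ implies $A\le N$. Now (U1) follows from genericity, and (U2) from
the hypothesis on free amalgams. Moreover, $\delta$ takes only finitely many values on these sets $A'$, and one on which it is least is self-sufficient. This gives (U3).

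(3) Let $m$ be identically zero. Then (U2) and (U3) are clear. For (U1), given $A\subseteq M$ and $A\le B\in\K$, choose a finite $C\le M$ containing $A$.
As $C\le C\otimes_AB\in\K$, this amalgam embeds into $M$ over $C$.
\ep

We recall the three constructions to which we apply this. For the first, $L$ has a single ternary symbol $R$, with $\alpha_R=1$ and $G_R$ trivial.
A finite set $X$ is {\em minimally simply algebraic\/} over $F$ if it is tight over $F$, if $\delta(Y/F)>0$ for all non-empty proper subsets $Y$ of $X$, and if every element of $F$
lies on an edge in $E(X/F)$. Let $\mu$ be an integer-valued function on the isomorphism types of such pairs, with $\mu(F,X)\ge\delta(F)$.
Let $\K_\mu$ be the class of finite structures in which $\delta$ is non-negative on all subsets, and in which no such $X$ has more than $\mu(F,X)$ pairwise disjoint copies over $F$.
Hrushovski \cite{H} proved that $\K_\mu$ is an amalgamation class, that its generic structure $M_\mu$ is saturated and strongly minimal, and that
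$b\in\acl(A)$ if and only if $d(Ab)=d(A)$. As $d(Ab)-d(A)$ is always $0$ or $1$, it follows that $\RM(\bbar/A)=d(A\bbar)-d(A)$. So $\K_\mu$ satisfies (1).

Second, Hrushovski's stable $\aleph_0$-categorical pseudoplane (\cite{H2}, see \cite{W} for a published account) is the generic structure of the class of finite graphs all of whose
subgraphs $A$ satisfy $\delta(A)\ge f(|A|)$. Here the irrational coefficient $\alpha$ and the increasing, unbounded function $f$ are chosen so that the class is closed under free amalgams over
self-sufficient subgraphs. So this class satisfies (2).

Third, for any $\alpha>0$, the class of all finite graphs $A$ with $\emptyset\le A$ satisfies (3), since $\emptyset\le C\le C\otimes_AB$. Its generic structure was studied in \cite{BS}.
For irrational $\alpha\in(0,1)$, Baldwin and Shelah \cite{BSh} showed that its theory is the almost sure theory of the Shelah--Spencer random graph $G(n,n^{-\alpha})$.

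Thus, Theorem~\ref{general} and Proposition~\ref{criteria} yield the following.

\begin{Corollary}\label{main}
Each of the following structures has an expansion, in a countable language, whose theory is stable, one-based and totally trivial:
\begin{enumerate}
\item The strongly minimal set $M_\mu$, for every $\mu$;
\item Hrushovski's stable $\aleph_0$-categorical pseudoplane; and
\item The generic model of the almost sure theory of $G(n,n^{-\alpha})$, for every irrational $\alpha\in(0,1)$.
\end{enumerate}
\end{Corollary}

By \cite{CS}, every relation definable in a one-based theory has the strong Erd\H{o}s--Hajnal property and satisfies linear Zarankiewicz bounds.
Both properties therefore hold in the generic structure of any uniform class. For $M_\mu$, they were already established in \cite{CS}.

Our final Example explains why edges had to be divided among their vertices. An {\em orientation\/} of a model of $\Th(M_\mu)$ is an injective map that assigns to each edge one of its vertices,
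called its {\em head}. It is {\em definable\/} in an expansion if the three relations `$R(x_1,x_2,x_3)$ holds and its head is $x_i$' are definable.

\begin{Example}\label{odd}
{\em Let $F=\{a,b\}$ and $X=\{x,y\}$, where the only edges of $F\cup X$ are $R(x,y,a)$ and $R(x,y,b)$. Then $X$ is minimally simply algebraic over $F$.
Suppose that $k=\mu(F,X)$ is odd. We claim that no stable expansion of a model of $\Th(M_\mu)$ defines an orientation.

First, $F\cup X\in\K_\mu$. Indeed, every non-empty subset has $\delta\ge1$, so each minimally simply algebraic pair in it has a non-empty base and is allowed at least one copy.
As there are only two edges, the only instance of two disjoint copies is given by $a$ and $b$ over $\{x,y\}$, and $\delta(\{x,y\})=2$.
The algebraic amalgamation lemma of \cite{H} implies that if $F\le C\in\K_\mu$, then either $C\otimes_F(F\cup X)\in\K_\mu$ or $C$ already contains $k$ disjoint copies of $X$ over $F$.
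Distinct copies of $(x,y)$ over a self-sufficient $F$ are disjoint, since otherwise at most three vertices would carry four edges over $F$.
So over each self-sufficient copy of $F$ in $M_\mu$ there are exactly $k$ copies of $(x,y)$. The self-sufficient copies of $F$ are just the algebraically independent pairs.
These realize a single type, so the same count holds in all models.

Now suppose that a stable expansion defines an orientation. Name the parameters, pass to a saturated model, and take distinct elements $a,b$ of an infinite indiscernible set.
Neither is algebraic over the other, so there are exactly $k$ copies of $(x,y)$ over $\{a,b\}$. For any one of them, $a$ is not the head of $R(x,y,a)$. If it were, then $x,y\in\dcl(a)$,
while $b\in\acl(xy)$ because of the edge $R(x,y,b)$. Similarly, $b$ is not the head of $R(x,y,b)$. Thus $x$ is the head of exactly one of the two edges.
Let $n(a,b)$ be the number of copies in which $x$ is the head of $R(x,y,a)$. Then $n(a,b)+n(b,a)=k$. But $n(a,b)=n(b,a)$ by indiscernibility, and $k$ is odd, a contradiction.

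By contrast, the unique weighting of $F\cup X$ in which $F$ is closed gives one half of each edge to $x$ and the other half to $y$.}
\end{Example}

\end{document}
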